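\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\vv}{\mathbf v}
\newcommand{\vu}{\mathbf u}
\newcommand{\vw}{\mathbf w}
\newcommand{\vW}{\mathbf W}
\newcommand{\vphi}{\boldsymbol\phi}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\bA}{\overline A}
\newcommand{\bB}{\overline B}
\newcommand{\bt}{\overline\vartheta}
\numberwithin{equation}{section}

\title[Heat conducting Newtonian fluids without defect measures]{Existence analysis without defect measures for three-dimensional incompressible Newtonian heat conducting fluids}
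\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study three-dimensional periodic flows of an incompressible Newtonian fluid whose viscosity and heat conductivity grow like $\theta^a$ with the temperature, where $\frac16<a<1$. This includes the hard-sphere and Sutherland laws and Prandtl's one-equation model of turbulence. For all finite-energy data with temperature bounded away from zero, we construct a global weak solution for which the local balances of kinetic energy, internal energy, total energy and entropy are all equalities. To our knowledge, such solutions were known in three dimensions only for shear-thickening fluids with power-law index $r\ge\frac{11}{5}$. The main tool is an a~priori estimate above the energy level, which shows that viscous heating prevents the dissipation from concentrating.
\end{abstract}

\maketitle

\section{Introduction}

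Let $\Omega=\R^3/\mathbb Z^3$, let $T>0$ be arbitrary and put $\Omega_T:=(0,T)\times\Omega$. The subject of this paper is the incompressible Navier--Stokes--Fourier system
\begin{align}
\pa_t\vv+\Div(\vv\otimes\vv-\cS)+\na p&=0,\qquad \Div\vv=0,\label{eq.v}\\
\pa_t\theta+\Div(\theta\vv-\kappa\na\theta)&=\cS:\cD(\vv)-\lambda\theta^{3/2},\label{eq.e}
\end{align}
with the Newtonian stress $\cS=\mu\cD(\vv)$ and the initial conditions
\begin{equation}\label{IC}
\vv(0)=\vv^0,\qquad \theta(0)=\theta^0.
\end{equation}
The unknowns are the velocity $\vv$, the pressure $p$ and the temperature $\theta$, and $\cD(\vv)$ is the symmetric part of $\na\vv$. The viscosity $\mu$ and the heat conductivity $\kappa$ depend on $\theta$. The density and the heat capacity equal one. For a heat conducting fluid the constant $\lambda$ is zero. We allow $\lambda\ge0$ in order to cover Prandtl's model, in which $\theta$ is the turbulent kinetic energy.

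The energy estimate bounds the heat source $\cS:\cD(\vv)$ only in $L^1(\Omega_T)$, so limits of approximate solutions may contain an additional nonnegative measure in \eqref{eq.e}. This obstacle has shaped the theory of heat conducting fluids. For instance, Bul\'i\v cek, Pokorn\'y and Zamponi \cite{BPZ} use three notions of solution for mixtures with a power-law stress. They obtain the internal energy equation only if the index $r$ is at least $\frac{11}{5}$. For the Newtonian value $r=2$ they replace it by the total energy balance.

We show that no such replacement is needed if $\mu$ and $\kappa$ grow like $\theta^a$ with $\frac16<a<1$. For large data we construct a solution of \eqref{eq.v}--\eqref{eq.e} which has neither anomalous dissipation nor anomalous entropy production (Theorem~\ref{T1}). Its total energy density belongs to $L^{1+\alpha}(\Omega)$, for some $\alpha>0$, at all positive times (Theorem~\ref{T2}).

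We treat a single constituent and periodic boundary conditions. The growth of the viscosity is essential for the proof, so the results say nothing about constant or bounded viscosity. We claim neither uniqueness nor smoothness.

\subsection*{Notation}
Vectors are bold and matrices are calligraphic, with $(\na\vv)_{ij}=\pa_jv_i$ and $(\Div\cF)_i=\sum_j\pa_j\cF_{ij}$. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$. An integral without a domain is taken over $\Omega$. The operator $\Delta^{-1}$ acts on functions with zero mean, and $1_U$ is the indicator function of $U$.

\section{Constitutive relations and main assumptions}

\subsection{Balances of energy and entropy}
Multiplying \eqref{eq.v} by $\vv$ gives, for smooth solutions, the balance of kinetic energy
\begin{equation}\label{eq.kin}
\pa_t\frac{|\vv|^2}{2}+\Div\Big(\Big(\frac{|\vv|^2}{2}+p\Big)\vv-\cS\vv\Big)=-\cS:\cD(\vv).
\end{equation}
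Hence the total energy $E:=\frac12|\vv|^2+\theta$ satisfies
\begin{equation}\label{eq.E}
\pa_tE+\Div\big((E+p)\vv-\cS\vv-\kappa\na\theta\big)=-\lambda\theta^{3/2}.
\end{equation}
Dividing \eqref{eq.e} by $\theta$ gives the balance of entropy
\begin{equation}\label{eq.s}
\pa_t\ln\theta+\Div\Big(\vv\ln\theta-\frac{\kappa\na\theta}{\theta}\Big)
=\frac{\cS:\cD(\vv)}{\theta}+\frac{\kappa|\na\theta|^2}{\theta^2}-\lambda\theta^{1/2}.
\end{equation}
None of these operations is justified for a general weak solution.

\subsection{Hypotheses}
\mbox{}

\noindent{\bf Hypothesis (H1): transport coefficients.}
We have $\mu=\mu^*(t,x,\theta)$ and $\kappa=\kappa^*(t,x,\theta)$, where $\mu^*,\kappa^*$ are Carath\'eodory functions on $\Omega_T\times(0,\infty)$. There is $a\in(\frac16,1)$ such that, for every $\theta_*>0$ and suitable constants $C_1,C_2>0$ depending on $\theta_*$,
\[
C_1\theta^a\le\mu^*(t,x,\theta),\ \kappa^*(t,x,\theta)\le C_2\theta^a\qquad\text{for }\theta\ge\theta_*.
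\]

\noindent{\bf Hypothesis (H2): initial data.}
\[
\vv^0\in L^2(\Omega;\R^3),\qquad \Div\vv^0=0,\qquad \theta^0\in L^1(\Omega),\qquad \operatorname*{ess\,inf}_\Omega\theta^0>0.
\]

The hard-sphere law $\sqrt\theta$, Sutherland's law $\theta^{3/2}/(1+\theta)$ and Prandtl's law $\mu_0+\mu_1\sqrt\theta$ all have $a=\frac12$. The kinetic theory of hard inverse-power potentials gives $\frac12<a<1$. No regularity in $(t,x)$ is assumed, so the coefficients may depend on given concentrations.

\subsection{Auxiliary results}

\begin{lemma}[Weighted Korn inequality]\label{L.korn}
Let $0<b\le1$, $n>0$ and $\Phi(y):=\min\{y,n\}^b$. If $\vv\in W^{1,2}(\Omega;\R^3)$ and $\Div\vv=0$, then
\[
\int\Phi(|\vv|^2)|\na\vv|^2\le4\int\Phi(|\vv|^2)|\cD(\vv)|^2.
\]
\end{lemma}
\begin{proof}
The field $\Phi(|\vv|^2)\vv$ belongs to $W^{1,2}$, so $\sum_{i,j}\int\pa_jv_i\,\pa_i(\Phi v_j)=0$. Write $\na\vv=\cD+\mathcal W$ with $\mathcal W$ antisymmetric. The identity becomes
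\[
\int\big(\Phi|\mathcal W|^2+2\Phi'|\mathcal W\vv|^2\big)=\int\big(\Phi|\cD|^2+2\Phi'|\cD\vv|^2\big).
\]
It remains to use $0\le y\Phi'(y)\le\Phi(y)$.
\end{proof}

\begin{lemma}[Interpolation inequality]\label{L.int}
If $y\ge1$ on $\Omega$ and $0<\beta\le2$, then
\[
\int y^{\beta+2/3}\le C\|y\|_1^{2/3}\big(\|\na y^{\beta/2}\|_2^2+\|y\|_1^2\big).
\]
\end{lemma}
\begin{proof}
By H\"older's inequality the left-hand side is at most $\|y\|_1^{2/3}\|y^{\beta/2}\|_6^2$. Apply the Sobolev inequality.
\end{proof}

The viscosity is not known to be a Muckenhoupt weight. The next lemma replaces the weighted Calder\'on--Zygmund estimate for the pressure. Put $K:=\Delta^{-1}\Div\Div$.

\begin{lemma}[Weighted pressure decomposition]\label{L.p}
Let $\cF\in L^2(\Omega;\R^{3\times3})$ and $p=K\cF$. Let $h\in W^{1,2}(\Omega)$ be bounded above and below by positive constants. Then $p=h\pi+\tilde\pi$, where $\pi:=K(\cF/h)$ and, with an absolute constant $C$,
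\begin{equation}\label{p.dec}
\|\pi\|_2\le\|\cF/h\|_2,\qquad \|\na\tilde\pi\|_1\le C\|\na h\|_2\|\cF/h\|_2.
\end{equation}
Consequently, for $\vphi\in(W^{1,2}\cap L^\infty)(\Omega;\R^3)$,
\begin{equation}\label{p.est}
\Big|\int p\Div\vphi\Big|\le C\|\cF/h\|_2\big(\|h\Div\vphi\|_2+\|\na h\|_2\|\vphi\|_\infty\big).
\end{equation}
\end{lemma}
\begin{proof}
For $f_1,f_2\in W^{1,2}$ set
\[
\{f_1,f_2\}_{ij}:=\pa_if_1\pa_jf_2-\pa_jf_1\pa_if_2=\pa_i(f_1\pa_jf_2)-\pa_j(f_1\pa_if_2).
\]
On $\R^3$, Coifman, Lions, Meyer and Semmes \cite{CLMS} bound the norm of this expression in the Hardy space $\mathcal H^1$ by $C\|\na f_1\|_2\|\na f_2\|_2$. The Riesz transforms are bounded on $\mathcal H^1$, and therefore
\begin{equation}\label{clms}
\|\na^2\Delta^{-1}\{f_1,f_2\}_{ij}\|_1\le C\|\na f_1\|_2\|\na f_2\|_2.
\end{equation}
The same bound holds on $\Omega$. Indeed, subtract the means of $f_1,f_2$ and multiply their periodic extensions by a cut-off equal to one on $(-2,2)^3$. On that cube the periodic and the Newtonian potentials differ by a harmonic function whose $L^1$ norm is bounded by the right-hand side of \eqref{clms}.

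The bound for $\pi$ follows from Plancherel's theorem. For $\tilde\pi$ we may assume, by linearity, that $\cF$ has a single nonzero entry $\cF_{ij}=hf$. Write $f=f_0+\Delta g$, where $f_0$ is constant and $|f_0|+\|\na^2g\|_2\le2\|f\|_2$. Then $\pi=\pa_i\pa_jg$ and
\begin{align*}
\Delta\tilde\pi&=\pa_i\pa_j(hf)-\Delta(h\,\pa_i\pa_jg)\\
&=f_0\,\pa_i\pa_jh+\sum_{m=1}^3\Big(\pa_i\{h,\pa_mg\}_{jm}+\pa_m\{h,\pa_jg\}_{im}\Big).
\end{align*}
Thus \eqref{clms} gives \eqref{p.dec}. Integrating by parts in the term with $\tilde\pi$ gives \eqref{p.est}.
\end{proof}

\begin{lemma}[Chain rule up to a measure]\label{L.chain}
Let $I$ be a bounded open interval. Let $w\in L^\infty(I\times\Omega)\cap L^2(I;W^{1,2}(\Omega))$, scalar or vector valued, satisfy
\[
\pa_tw=\Div J+f+g,
\]
where $J\in L^2(I\times\Omega)$, $f\in L^1(I\times\Omega)$ and $g$ is a measure with finite total variation $\|g\|$. Let $\beta\in C^2$ and $M:=\sup\{|\beta'(y)|:|y|\le2\|w\|_{L^\infty}\}$.
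\begin{enumerate}
\item[(i)] For $\varphi\in C_c^\infty(I\times\Omega)$,
\[
\Big|\int_{I\times\Omega}\Big(\beta(w)\pa_t\varphi-J:\na\big(\varphi\beta'(w)\big)+\varphi\beta'(w)\cdot f\Big)\Big|\le M\|g\|\sup|\varphi|.
\]
\item[(ii)] If $\beta(0)=0$ and $w_\eps$ denotes mollification in space, then
\[
\limsup_{\eps\to0}\esssup_{t\in I}\int\beta(w-w_\eps)\le2M\|g\|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Mollify the equation in space and time, and test it by $\varphi\beta'(w^\delta)$, where $w^\delta$ is the mollified function. The contribution of $g$ is at most $M\|g\|\sup|\varphi|$. The other terms converge, because $\varphi\beta'(w^\delta)\to\varphi\beta'(w)$ in $L^2(I;W^{1,2})$ and boundedly almost everywhere. This proves (i).

Now apply (i) to $w-w_\eps$ with $\varphi=\varphi(t)$. The derivative of $t\mapsto\int\beta(w-w_\eps)$ is then a measure of total variation at most $2M\|g\|+o(1)$. The function itself tends to zero in $L^1(I)$, and (ii) follows.
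\end{proof}

\section{A~priori estimates}\label{S.ap}

We derive the estimates directly for the regularized system that is solved in Section~\ref{S.approx}. Let $n\ge4$ be a power of two and write
\[
\overline y:=\min\{y,n\}.
\]
Let $\omega_n\ge0$ be smooth mollifiers on $\Omega$ that converge to the Dirac mass so slowly that $\|\omega_n\|_\infty\le C\ln n$. In this section
\[
\vu:=\omega_n*\vv,\qquad \mu:=\mu^*(t,x,\overline\theta),\qquad \kappa:=\kappa^*(t,x,\overline\theta),
\]
\[
\cS:=\mu\cD(\vv),\qquad \nu:=\mu|\cD(\vv)|^2,\qquad \Lambda:=\lambda\overline\theta^{\,3/2}.
\]
We consider solutions of
\begin{equation}\label{reg}
\begin{gathered}
\pa_t\vv+\Div(\vv\otimes\vu-\cS)+\na p=0,\qquad\Div\vv=0,\\
\pa_t\theta+\Div(\theta\vu-\kappa\na\theta)=\nu-\rho-\Lambda,\\
\vv(0)=\vv^0,\qquad\theta(0)=\overline{\theta^0},
\end{gathered}
\end{equation}
where the remainder $\rho$ satisfies $0\le\rho\le\nu$. We assume that $\vv$ and $\theta$ belong to $L^2(0,T;W^{1,2})$, that their time derivatives belong to $L^2(0,T;W^{-1,2})$, and that $\theta\ge\theta_*$ for a fixed $\theta_*\in(0,1]$. The pressure is $p=K(\cS-\vv\otimes\vu)\in L^2(\Omega_T)$.

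Constants $c,C>0$ depend only on the data and on $\theta_*$. With $\vartheta:=1+\theta$, Hypothesis (H1) gives
\begin{equation}\label{coef}
c\,\bt^{\,a}\le\mu,\ \kappa\le C\,\bt^{\,a}.
\end{equation}
The usual chain rule holds in this class of solutions. For every function $\Psi(\vv,\theta)$ with Lipschitz gradient it gives
\begin{equation}\label{chain}
\ddt\int\Psi=-\int(\cS-p\cI):\na\Psi_{\vv}-\int\kappa\na\theta\cdot\na\Psi_\theta+\int\Psi_\theta(\nu-\rho-\Lambda).
\end{equation}
There is no transport term, since both unknowns are carried by the same solenoidal field $\vu$.

\subsection{Bounds based on the energy}\label{S.basic}
These bounds are classical, cf.\ \cite{BG,BLM}. The choices $\Psi=\frac12|\vv|^2$ and $\Psi=\theta$ yield
\begin{equation}\label{energy}
\frac12\|\vv(t)\|_2^2+\int_0^t\!\!\int\nu=\frac12\|\vv^0\|_2^2,\qquad \|\theta(t)\|_1\le C.
\end{equation}
Hence $\vv$ and $\vu$ are bounded in $L^2(0,T;W^{1,2})\cap L^{10/3}(\Omega_T)$. The choice $\Psi=\Psi(\theta)$ with $\Psi'=1-\vartheta^{-\delta}$, $0<\delta<1$, gives
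\begin{equation}\label{bg}
\int_{\Omega_T}\kappa\,\vartheta^{-1-\delta}|\na\theta|^2\le C(\delta).
\end{equation}
By Lemma~\ref{L.int}, $\vartheta$ is bounded in $L^q(\Omega_T)$ for $q<\frac53$, and $\bt$ is bounded in $L^q(\Omega_T)$ for $q<\frac53+a$. Since $a<1$, the coefficients $\mu,\kappa$ are bounded in $L^{8/3}(\Omega_T)$. Therefore $|\cS|=\sqrt{\mu\nu}$ and $p$ are bounded in $L^{16/11}(\Omega_T)$. As $\frac{11}{16}+\frac3{10}<1$, H\"older's inequality gives $q_0>1$ such that
\begin{equation}\label{flux}
\big\|(|\vv|^2+\theta)|\vu|+(|\cS|+|p|)|\vv|+\kappa|\na\theta|+\Lambda\big\|_{L^{q_0}(\Omega_T)}\le C.
\end{equation}
Finally, the choice $\Psi'(\theta)=\min\{1,(\theta-k)_+/k\}$, $k\ge1$, gives
\begin{equation}\label{tail}
\sup_t\int(\theta-2k)_++\frac1k\int_{\Omega_T}1_{\{k<\theta<2k\}}\kappa|\na\theta|^2
\le2\int(\theta^0-k)_++2\int_{\Omega_T}1_{\{\theta>k\}}\nu.
\end{equation}

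\subsection{Weighted quantities}
We now estimate the quantity
\[
A:=\vartheta+B,\qquad\text{where } B:=|\vv|^2.
\]
It counts the kinetic energy twice, so the dissipation acts on it as a sink. The difficulty lies in the region where the fluid is fast and cold, because the viscosity is much smaller than $A^a$ there. A second family of test functions will use the fact that such fluid cannot be deformed without heating up.

The condition $\frac16<a<1$ is exactly what allows us to fix $\sigma$ with
\begin{equation}\label{sigma}
\max\{0,2a-1\}<\sigma<\min\{a,2a-\tfrac13\}.
\end{equation}
Let $0<\alpha\le\frac12\min\{1-a,a-\sigma\}$ and $b:=a+\alpha<1$. \emph{Until $\alpha$ is chosen in Section~\ref{S.main}, all constants are independent of $\alpha$.} All quantities are considered at a fixed time. Put
\[
Z:=\frac{\bA}{A}\Big(\frac{|\na\theta|}{\sqrt\vartheta}+\frac{|\vv||\na\vv|}{\sqrt A}\Big),\qquad
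F:=|\cS|+|\vu||\vv|,\qquad s:=\frac{\bt}{\bA}\le1,
\]
and
\[
N:=\int\bA^{\,\alpha}\nu,\quad V:=\int\bB^{\,b}|\na\vv|^2,\quad X:=\int\bA^{\,b}Z^2,\quad Y:=\int\bA^{\,\alpha-a}s^{-\sigma}F^2.
\]
These integrals are finite for almost every $t$. We shall use
\begin{equation}\label{elem}
|\na A|\le\frac{2A^{3/2}}{\bA}Z,\qquad \frac{\bA^{\,b}B}{A}\le\bB^{\,b}.
\end{equation}
The second inequality holds because $y\mapsto\overline y^{\,b}/y$ is nonincreasing.

The indices $k$ and $l$ run through $\{1,2,4,\dots,n\}$. The weights
\[
h_k:=\max\{k,\bA\}^{1/2}\qquad\text{satisfy}\qquad|\na h_k|\le Z\,1_{\{A>k\}}.
\]
Define $x_k,y_k\ge0$ by
\[
x_k^2:=k^b\int_{\{A\ge k/16\}}Z^2,\qquad y_k^2:=k^{1-a+\alpha}\int\frac{s^{-\sigma}F^2}{h_k^2}.
\]
Summing geometric series, and using $1-a+\alpha\ge1-a$ and $\alpha-a\le-a/2$, we find
\[
\sum_{k\le16A}k^b\le C\bA^{\,b},\qquad \sum_k\frac{k^{1-a+\alpha}}{\max\{k,\bA\}}\le C\bA^{\,\alpha-a}.
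\]
Thus
\begin{equation}\label{sums}
\sum_kx_k^2\le CX,\qquad\sum_ky_k^2\le CY.
\end{equation}

\subsection{Estimates in the region of large energy}
Set $\Psi_k:=\int_0^A(1-k/y)_+\,{\rm d}y$ and $\gamma_k:=(1-k/A)_+$. Then
\[
(\Psi_k)_\theta=\gamma_k,\qquad(\Psi_k)_{\vv}=2\gamma_k\vv,\qquad\na\gamma_k=kA^{-2}\na A\,1_{\{A>k\}}.
\]
Put $\vphi_k:=2(\gamma_k-1)\vv$. Since $\Div\vv=0$, identity \eqref{chain} gives
\[
\ddt\int\Psi_k+\int\gamma_k\nu+\int\kappa\na\theta\cdot\na\gamma_k\le-2\int\cS\vv\cdot\na\gamma_k+\int p\Div\vphi_k.
\]
We have $|\vphi_k|\le2\sqrt k$ and $\Div\vphi_k=2\vv\cdot\na\gamma_k$. By \eqref{elem},
\[
h_k|\vv||\na\gamma_k|\le2\sqrt k\,Z\,1_{\{A>k\}}.
\]
Hence the Cauchy--Schwarz inequality and \eqref{p.est} with $h=h_k$ bound the right-hand side by
\[
C\sqrt k\,\|F/h_k\|_2\,\|Z1_{\{A>k\}}\|_2\le Ck^{-\alpha}x_ky_k.
\]
Moreover, $\na\theta\cdot\na A\ge\frac12|\na\theta|^2-2B|\na\vv|^2$. We arrive at
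\begin{equation}\label{Ik}
\ddt\int\Psi_k+\int\gamma_k\nu+\frac k2\int_{\{A>k\}}\frac{\kappa|\na\theta|^2}{A^2}
\le2k\int_{\{A>k\}}\frac{\kappa B|\na\vv|^2}{A^2}+Ck^{-\alpha}x_ky_k.
\end{equation}

Multiply \eqref{Ik} by $k^\alpha$ and sum over $k$. As $A>1$, the sum $\sum_{k<A}k^{1+\alpha}$ is comparable to $\bA^{\,1+\alpha}$. By \eqref{coef} and \eqref{elem}, the first terms on the right add up to at most $CV$. The dissipation, in contrast, acquires a large factor. Indeed, $2^\alpha-1\le\alpha$ implies
\[
\sum_kk^\alpha\gamma_k\ge\frac12\sum_{k\le\bA/2}k^\alpha\ge\frac1{2\alpha}\Big(\frac12\bA^{\,\alpha}-1\Big).
\]
With
\[
H_1:=\sum_kk^\alpha\int\Psi_k,\qquad \Theta_1:=\int\bA^{\,1+\alpha}A^{-2}\kappa|\na\theta|^2,
\]
we conclude from \eqref{sums} that
\begin{equation}\label{I}
\ddt H_1+\frac{N}{4\alpha}+c\,\Theta_1\le\frac1{2\alpha}\int\nu+CV+C\sqrt{XY}.
\end{equation}

\subsection{Estimates in the fast and cold region}
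Fix a smooth function $\psi:[0,\infty)\to[0,1]$ with $\psi=0$ on $[0,\frac14]$ and $\psi=1$ on $[1,\infty)$. For $l\le k$ put
\[
\psi_k:=\psi(B/k),\qquad\Psi_{k,l}:=\frac1l\,\psi_k^2\,(2l-\vartheta)_+^2,\qquad\vphi_{k,l}:=(\Psi_{k,l})_{\vv}.
\]
Identity \eqref{chain} reads
\begin{equation}\label{IIkl}
\begin{split}
\ddt\int\Psi_{k,l}&+\frac2l\int\psi_k^2(2l-\vartheta)_+(\nu-\rho-\Lambda)+\frac2l\int_{\{\vartheta<2l\}}\psi_k^2\kappa|\na\theta|^2\\
&=\frac4l\int\psi_k(2l-\vartheta)_+\kappa\na\theta\cdot\na\psi_k-R_{k,l},
\end{split}
\end{equation}
where $R_{k,l}:=\int(\cS-p\cI):\na\vphi_{k,l}$. By Young's inequality and \eqref{coef}, the first term on the right is at most
\begin{equation}\label{cross}
\frac1l\int_{\{\vartheta<2l\}}\psi_k^2\kappa|\na\theta|^2+C\,\frac{l^{1+a}}{k}\int_{\{k/4\le B\le k\}}|\na\vv|^2.
\end{equation}

To estimate $R_{k,l}$ we use a weight that is small where $\vphi_{k,l}$ does not vanish:
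\[
h:=h_k\,\xi,\qquad \xi:=\min\Big\{1,\ \sqrt{\frac{\vartheta+l}{k}}+4\operatorname{dist}\Big(\frac{|\vv|}{\sqrt k},\big[\tfrac12,1\big]\Big)\Big\}.
\]
On $\{\xi<1\}$ we have $\vartheta<k$ and $k/16<B<A<3k$. On this set, therefore,
\[
h_k\le\sqrt{3k},\qquad s\le16\vartheta/k,\qquad |\na\xi|\le Ck^{-1/2}Z.
\]
Together with $\vartheta+l\ge\vartheta^\sigma l^{1-\sigma}$, this gives on all of $\Omega$
\[
|\na h|\le CZ\,1_{\{A\ge k/16\}},\qquad \xi^2\ge c\,s^\sigma(l/k)^{1-\sigma}.
\]
In particular,
\[
\|\na h\|_2\le Ck^{-b/2}x_k,\qquad\|F/h\|_2\le C(k/l)^{(1-\sigma)/2}k^{-(1-a+\alpha)/2}y_k.
\]
The field $\vphi_{k,l}$ vanishes outside $\{k/4\le B\le k,\ \vartheta\le2l\}$. On that set $h\le3\sqrt l$ and
\[
|\vphi_{k,l}|\le C\frac{l}{\sqrt k},\qquad
|\na\vphi_{k,l}|\le C\Big(\frac lk|\na\vv|+\frac{|\na\theta|}{\sqrt k}\Big)\le C\sqrt{\frac lk}\,Z.
\]
The Cauchy--Schwarz inequality and \eqref{p.est} now give $|R_{k,l}|\le C\|F/h\|_2\,l\,k^{-(1+b)/2}x_k$, that is,
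\begin{equation}\label{Rkl}
k^bl^{-a}|R_{k,l}|\le C(l/k)^{(1+\sigma-2a)/2}x_ky_k.
\end{equation}
The exponent on the right is positive by \eqref{sigma}.

Let $\eta<1$ be a negative power of two. We multiply \eqref{IIkl} by $k^bl^{-a}$ and sum over all pairs with $l\le\eta k$. Put
\[
H_2:=\sum_k\sum_{l\le\eta k}k^bl^{-a}\int\Psi_{k,l},\qquad U:=\{\vartheta\le\eta\bB/2\},\qquad
\Theta_2:=\int_U\bB^{\,b}\frac{|\na\theta|^2}{\vartheta}.
\]
At a point of $U$, choose $k$ and $l$ with $\bB/2<k\le\bB$ and $l/2<\vartheta\le l$. Since $\vartheta<\eta k$, this pair occurs in the sum. For this pair $\psi_k=1$, $2l-\vartheta\ge l$ and $\mu,\kappa\ge cl^a$. Thus \eqref{cross}, \eqref{Rkl} and \eqref{sums} yield
\[
\ddt H_2+c\int_U\bB^{\,b}|\cD(\vv)|^2+c\,\Theta_2\le C\eta V+C\sqrt{XY}+Cn\int\rho+C\int\bA^{\,3/2+\alpha},
\]
with constants independent of $\eta$. The last term comes from the bound $\Lambda\le Cl^{3/2}$ on $\{\vartheta<2l\}$.

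Outside $U$ we have $\bA\le\bt+\bB\le C(\eta)\bt$, and hence $\bB^{\,b}|\cD(\vv)|^2\le C(\eta)\bA^{\,\alpha}\nu$. By Lemma~\ref{L.korn},
\[
V\le4\int_U\bB^{\,b}|\cD(\vv)|^2+C(\eta)N.
\]
We fix $\eta$, independently of $\alpha$, so small that the term $C\eta V$ is absorbed. The result is
\begin{equation}\label{II}
\ddt H_2+c\,(V+\Theta_2)\le C\Big(N+\sqrt{XY}+n\int\rho+\int\bA^{\,3/2+\alpha}\Big).
\end{equation}

\subsection{The estimate above the energy level}\label{S.main}

\begin{prop}\label{P}
There are $\alpha>0$ and $C$, independent of $n$, such that every solution of \eqref{reg} in the class above with $\|\rho\|_{L^1(\Omega_T)}\le1/n$ satisfies
\begin{equation}\label{main}
\sup_{t\in(0,T)}t\int A\bA^{\,\alpha}+\int_0^Tt\,\Big(N+V+X+Y+\int\bA^{\,5/3+b}\Big)\,{\rm d}t\le C.
\end{equation}
\end{prop}

\begin{proof}
First we show that
\begin{equation}\label{X}
X\le C(V+\Theta_1+\Theta_2).
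\end{equation}
The part of $X$ containing $\na\vv$ is bounded by $CV$, by \eqref{elem}. Consider the part containing $\na\theta$. On $U$ we have $\bA\le2\bB$, which gives the bound $C\Theta_2$. Outside $U$ we have $\vartheta\ge c\bA$ and $\kappa\ge c\bA^{\,a}$, which gives the bound $C\Theta_1$.

Next, with $m:=2+\sigma-a+\alpha$, we show that
\begin{equation}\label{Y}
Y\le CN+C\int\bA^{\,m}.
\end{equation}
Since $|\cS|^2\le C\bA^{\,a}s^a\nu$ and $\sigma<a$, the stress contributes at most $CN$. Since $s^{-1}\le\bA$, the convective term contributes at most $2\int|\vu|^2B\bA^{\,m-2}$. On $\{A>n\}$ this integral is bounded by
\[
\|\vu\|_\infty^2\,n^{m-2}\|\vv\|_2^2\le C(\ln n)^2n^{-(a-\sigma)/2}\le C.
\]
To treat $\{A\le n\}$, note that $\|\vv1_{\{A>n\}}\|_1\le n^{-1/2}\|A\|_1$, so that $|\vu|\le\omega_n*\bA^{\,1/2}+C$. Hence
\[
\int_{\{A\le n\}}|\vu|^2B\bA^{\,m-2}\le\|\vu\|_{2m}^2\|\bA\|_m^{m-1}\le C\int\bA^{\,m}.
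\]
As $\bA\ge1$, this proves \eqref{Y}.

Add $C_0$ times \eqref{II} to \eqref{I}, with $C_0$ so large that the term $CV$ in \eqref{I} is absorbed. Put $H:=H_1+C_0H_2$. By \eqref{X}, Young's inequality and \eqref{Y},
\[
\ddt H+\frac N{4\alpha}+c\,(V+X)\le C_*N+\frac1{2\alpha}\int\nu+Cn\int\rho+C\int\big(\bA^{\,m}+\bA^{\,3/2+\alpha}\big).
\]
The constant $C_*$ does not depend on $\alpha$. We now fix $\alpha$ with $\frac1{4\alpha}\ge C_*+1$.

Lemma~\ref{L.int} with $y=\bA$ and $\beta=1+b$, together with \eqref{energy} and \eqref{elem}, gives
\[
\int\bA^{\,5/3+b}\le C(1+X).
\]
Both $m$ and $\frac32+\alpha$ are smaller than $\frac53+b$, the former because $\sigma<2a-\frac13$. Young's inequality therefore yields
\[
\ddt H+c\,\Big(N+V+X+Y+\int\bA^{\,5/3+b}\Big)\le C\Big(1+\int\nu+n\int\rho\Big).
\]

Finally, $0\le H\le C\int A^{1+\alpha}$, so $\int_0^TH\,{\rm d}t\le C$ by Section~\ref{S.basic}. Also $\Psi_k\ge A/4$ for $k\le A/4$, whence $H\ge c\int A\bA^{\,\alpha}-C$. Multiplying the last differential inequality by $t$ and integrating in time proves \eqref{main}.
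\end{proof}

We record one more pointwise bound. Since $\bA\le2\max\{\bt,\bB\}$,
\begin{equation}\label{Dv}
\bA^{\,b}|\cD(\vv)|^2\le C\big(\bA^{\,\alpha}\nu+\bB^{\,b}|\na\vv|^2\big).
\end{equation}

\section{Weak solutions and main results}

\subsection{Notion of solution}
We say that a balance $\pa_tw+\Div J=f$ \emph{holds weakly} with initial value $w^0$ if $w,J,f\in L^1(\Omega_T)$ and
\[
\int_{\Omega_T}\big(w\,\pa_t\varphi+J\cdot\na\varphi+f\varphi\big)+\int w^0\varphi(0)=0
\]
for all $\varphi\in C^\infty([0,T]\times\Omega)$ with $\varphi(T)=0$.

\begin{definition}\label{D}
A triple $(\vv,p,\theta)$ is a \emph{weak solution without defects} of \eqref{eq.v}--\eqref{IC} if
\begin{itemize}
\item $\vv\in C([0,T];L^2(\Omega;\R^3))\cap L^2(0,T;W^{1,2}(\Omega;\R^3))$, $\Div\vv=0$ and $p\in L^1(\Omega_T)$;
\item $\theta\in C([0,T];L^1(\Omega))\cap L^1(0,T;W^{1,1}(\Omega))$, and $\theta$ is bounded away from zero;
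\item each of the five balances \eqref{eq.v}, \eqref{eq.e}, \eqref{eq.kin}, \eqref{eq.E} and \eqref{eq.s} holds weakly, with the initial value determined by \eqref{IC}.
\end{itemize}
\end{definition}

This combines the balances required of the total energy solutions and of the internal energy solutions of \cite{BPZ}, and adds the entropy equality.

\subsection{Main results}

\begin{theorem}\label{T1}
Assume {\rm(H1)} and {\rm(H2)}, and let $T>0$ and $\lambda\ge0$. Then problem \eqref{eq.v}--\eqref{IC} has a weak solution without defects. In particular,
\begin{equation}\label{ee}
\frac12\|\vv(t)\|_2^2+\int_0^t\!\!\int\mu|\cD(\vv)|^2=\frac12\|\vv^0\|_2^2\qquad\text{for every }t\in[0,T].
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
For the solution constructed in Theorem~\ref{T1} there is $\alpha>0$, depending only on the data, such that
\[
\sup_{t\in(0,T)}t\int E^{1+\alpha}+\int_{\Omega_T}t\,\Big(E^{5/3+a+\alpha}+E^{a+\alpha}|\cD(\vv)|^2\Big)<\infty.
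\]
\end{theorem}

Since $E\ge\frac12|\vv|^2$, the velocity is as regular as if the viscosity also grew like $|\vv|^{2a}$. For $a=\frac12$ it belongs to $L^{13/3}$ in space and time away from $t=0$, whereas the energy estimate gives $L^{10/3}$.

The lower bound on $a$ is the one suggested by scaling. On $\R^3$, with $\mu=\kappa=\theta^a$ and $\lambda=0$, the equations are invariant under
\[
(\vv,\theta)(t,x)\mapsto(L\vv,L^2\theta)(L^{2-2a}t,L^{1-2a}x),
\]
which multiplies the total energy by $L^{6a-1}$. Thus $a=\frac16$ plays the role that $r=\frac{11}5$ plays for power-law fluids. We do not know whether the theorems hold for $a\le\frac16$ or for $a\ge1$.

\subsection{Known results}
The difficulty with the heat source is discussed in the book of P.-L.~Lions \cite{Li}. The corresponding defect in \eqref{eq.kin} is the one studied by Duchon and Robert \cite{DR}. Naumann \cite{Na} constructed solutions with a defect measure in the temperature equation. Feireisl and M\'alek \cite{FM} used the total energy balance and an entropy inequality in the periodic setting. Bul\'i\v cek, Feireisl and M\'alek \cite{BFM} treated Navier's slip condition, and \cite{BPZ} carries this approach over to charged reacting mixtures.

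The closest earlier work is that of Bul\'i\v cek, Lewandowski and M\'alek \cite{BLM}. They allow coefficients with power growth, including those of Prandtl's model, and obtain \eqref{eq.E} together with an inequality in \eqref{eq.e}. The exponent $\frac16$ already appears there in a scaling argument connected with a conjectured regularity criterion. That conjecture is not proved here.

For power-law fluids with $r\ge\frac{11}5$ the velocity is an admissible test function, and the internal energy equation holds; see \cite{Co,BPZ}. Abbatiello, Bul\'i\v cek and Kaplick\'y \cite{ABK} obtained the entropy equality in the same range. For the isothermal equations with constant viscosity, the recent preprint \cite{MT} announces a weak solution that satisfies the global energy equality at almost every time. We do not use it.

Several tools in our proof have antecedents. Lemma~\ref{L.p} is a form of Calder\'on's commutator estimate \cite{Ca}. The gain of the factor $1/\alpha$ in \eqref{I} is a version of Widman's hole filling \cite{Wi}, carried out on level sets. Superquadratic functions of the velocity were used for compressible flows by Mellet and Vasseur \cite{MV}. Sobolev regularity of an unbounded viscosity was exploited in a steady scalar model in \cite{GLLMT}. Passing to the limit in truncated equations up to a small measure, and only then applying the chain rule, follows Fischer \cite{Fi}.

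\section{Proof of the main theorems}

\subsection{Approximate problem and its solvability}\label{S.approx}
Let $z$ solve $z'=-\lambda z^{3/2}$ with $z(0)=\min\{1,\operatorname{ess\,inf}\theta^0\}$, and put $\theta_*:=z(T)>0$. Fix $n$ and $j\in\mathbb N$. We first solve \eqref{reg} with $\rho=(\nu-j)_+$, that is, with the bounded heat source $\min\{\nu,j\}$.

Consider the closed convex subset of $L^2(\Omega_T;\R^4)$ formed by the pairs $(\tilde\vv,\tilde\theta)$ with
\[
\Div\tilde\vv=0,\qquad\esssup_t\|\tilde\vv(t)\|_2\le\|\vv^0\|_2,\qquad\theta_*\le\tilde\theta\le n+jT.
\]
Given such a pair, evaluate $\vu,\mu,\kappa$ at $(\tilde\vv,\tilde\theta)$. The momentum equation is then linear and has a unique solution $\vv$ in the class of Section~\ref{S.ap}. The heat equation is linear up to the Lipschitz term $\lambda\min\{\theta_+,n\}^{3/2}$, so it also has a unique solution in that class. By comparison, $z(t)\le\theta\le n+jt$. Hence the map $(\tilde\vv,\tilde\theta)\mapsto(\vv,\theta)$ preserves the set. Its range is relatively compact by the Aubin--Lions lemma.

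The velocities corresponding to two choices of the coefficients satisfy
\begin{equation}\label{diff}
\|\vv_1-\vv_2\|_{L^2(0,T;W^{1,2})}\le C\big\||\mu_1-\mu_2||\cD(\vv_2)|+|\vu_1-\vu_2||\vv_2|\big\|_{L^2(\Omega_T)}.
\end{equation}
By dominated convergence, $\vv$ and $\min\{\nu,j\}$ depend continuously on $(\tilde\vv,\tilde\theta)$. The analogous energy estimate gives the continuity of $\theta$. Schauder's theorem yields a solution $(\vv_j,\theta_j)$ of \eqref{reg}.

The bounds of Section~\ref{S.basic} do not depend on $j$. They bound $\theta_j$ in $L^{q_0}(0,T;W^{1,q_0})$ and $\pa_t\theta_j$ in $L^1(0,T;(W^{1,\infty})')$. By the Aubin--Lions--Simon lemma \cite{Si}, a subsequence of $(\vv_j,\theta_j)$ converges in $L^2(\Omega_T)\times L^1(\Omega_T)$ and almost everywhere. Apply \eqref{diff} to $\vv_j$ and to the solution of the linear problem with the limit coefficients. It follows that $\vv_j$ converges in $L^2(0,T;W^{1,2})$. Hence $\nu_j$ converges in $L^1(\Omega_T)$, and $(\nu_j-j)_+\to0$ in $L^1(\Omega_T)$.

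For each $n$ we may therefore select a solution, now denoted by $(\vv_n,p_n,\theta_n)$, with $\|\rho_n\|_{L^1(\Omega_T)}\le1/n$. Proposition~\ref{P} applies to it. Quantities built from this solution carry the index $n$ from now on, and symbols without an index refer to the limit.

\subsection{Limit passage $n\to\infty$}
By Section~\ref{S.basic} and \cite{Si}, along a subsequence,
\begin{align*}
\vv_n&\to\vv&&\text{in }C_{\rm weak}([0,T];L^2)\text{ and weakly in }L^2(0,T;W^{1,2}),\\
\vv_n,\vu_n&\to\vv&&\text{a.e.\ and in }L^q(\Omega_T)\text{ for }q<\tfrac{10}3,\\
\theta_n&\to\theta&&\text{a.e.\ and in }L^q(\Omega_T)\text{ for }q<\tfrac53,\\
\na\theta_n&\to\na\theta&&\text{weakly in }L^{q_0}(\Omega_T),\\
p_n&\to p&&\text{weakly in }L^{16/11}(\Omega_T).
\end{align*}
In particular, $\mu_n\to\mu:=\mu^*(\cdot,\theta)$ and $\kappa_n\to\kappa:=\kappa^*(\cdot,\theta)$ almost everywhere. By Egorov's theorem and the uniform bounds,
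\[
\cS_n\rightharpoonup\cS:=\mu\cD(\vv)\ \text{ in }L^{16/11}(\Omega_T),\qquad\kappa_n\na\theta_n\rightharpoonup\kappa\na\theta\ \text{ in }L^{q_0}(\Omega_T),
\]
and
\begin{equation}\label{weakD}
\sqrt{\mu_n}\,\cD(\vv_n)\rightharpoonup\sqrt\mu\,\cD(\vv)\quad\text{in }L^2(\Omega_T).
\end{equation}
Thus \eqref{eq.v} holds weakly, $\|\vv(t)\|_2\le\|\vv^0\|_2$, and $\theta\ge\theta_*$. By lower semicontinuity, $\nu:=\mu|\cD(\vv)|^2$ is integrable, \eqref{bg} holds for the limit, and
\begin{equation}\label{limA}
\esssup_{t\in(0,T)}t\int A^{1+\alpha}\le C.
\end{equation}

\subsection{The energy equality}
The velocity is not known to be an admissible test function, so we truncate it. Fix $\tau\in(0,T)$ and put $I:=(\tau,T)$. In this subsection the norms of $L^1$ and $L^2$ are taken over $I\times\Omega$, and constants may depend on $\tau$.

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For a power of two $k\ge4$ and for $n\ge4k$, define
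\[
\vW(\vv,\theta):=\chi(A/k)\vv,\qquad\vw_n:=\vW(\vv_n,\theta_n),\qquad\Sigma_n:=\{k/2\le A_n\le2k\}.
\]

\emph{Step 1: bounds at level $k$.} By \eqref{main} and \eqref{Dv}, the $L^2$ norm of $Z_n+|\cD(\vv_n)|$ over $\{k/4\le A_n\le4k\}$ is at most $Ck^{-b/2}$. Apply the ordinary Korn inequality to $\tilde\chi(A_n/k)\vv_n$, where $\tilde\chi\in C_c^\infty(\frac14,4)$ equals one on $[\frac12,2]$. This gives
\begin{equation}\label{shell}
\big\|(Z_n+|\na\vv_n|+|\na\vw_n|)1_{\Sigma_n}\big\|_{L^2}\le Ck^{-b/2}.
\end{equation}
Estimate \eqref{main} also gives
\begin{equation}\label{source}
\|(\nu_n+\Lambda_n)1_{\Sigma_n}\|_{L^1}\le Ck^{-\alpha}.
\end{equation}
Let $p_n=h_k\pi_n+\tilde\pi_n$ be the decomposition of Lemma~\ref{L.p}, with $h_k=\max\{k,\bA_n\}^{1/2}$. By \eqref{sums} and \eqref{main},
\[
\|F_n/h_k\|_{L^2}\le Ck^{-(1-a+\alpha)/2},\qquad\|\na h_k\|_{L^2}\le Ck^{-b/2}.
\]
Writing $\mathcal T_n:=\cS_n-h_k\pi_n\cI$, we infer from \eqref{p.dec} that
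\begin{equation}\label{lowp}
\|\mathcal T_n1_{\{A_n\le2k\}}\|_{L^2}\le Ck^{(a-\alpha)/2},\qquad\|\na\tilde\pi_n\|_{L^1}\le Ck^{-1/2-\alpha}.
\end{equation}

\emph{Step 2: the truncated equation.} The chain rule applied to \eqref{reg} gives
\begin{equation}\label{eq.w}
\pa_t\vw_n=\Div(\cJ_n-\vw_n\otimes\vu_n)+\mathbf g_n.
\end{equation}
Here, with the derivatives of $\vW$ evaluated at $(\vv_n,\theta_n)$ and with $\mathbf e_i$ the coordinate vectors,
\begin{align*}
\cJ_n&=\vW_{\vv}\mathcal T_n+\vW_\theta\otimes\kappa_n\na\theta_n,\\
\mathbf g_n&=-\sum_{i=1}^3\Big(\pa_i(\vW_{\vv})\,\mathcal T_n\mathbf e_i+\pa_i(\vW_\theta)\,\kappa_n\pa_i\theta_n\Big)
-\vW_{\vv}\na\tilde\pi_n+\vW_\theta(\nu_n-\rho_n-\Lambda_n).
\end{align*}
Direct differentiation shows that
\begin{gather*}
|\vW_{\vv}|\le C1_{\{A_n\le2k\}},\qquad|\vW_\theta|\le Ck^{-1/2}1_{\Sigma_n},\\
k^{1/2}|\na(\vW_{\vv})|+k|\na(\vW_\theta)|\le C(Z_n+|\na\vv_n|)1_{\Sigma_n}.
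\end{gather*}
Moreover, $\kappa_n|\na\theta_n|\le Ck^{a+1/2}Z_n$ on $\Sigma_n$. Inserting \eqref{shell}--\eqref{lowp}, we obtain
\begin{equation}\label{Jg}
\|\cJ_n\|_{L^2}\le Ck^{(a-\alpha)/2},\qquad\|\mathbf g_n\|_{L^1}\le Ck^{-1/2-\alpha}.
\end{equation}

Keep $k$ fixed and let $n\to\infty$. Then $\vw_n\to\vw:=\vW(\vv,\theta)$ almost everywhere and weakly in $L^2(I;W^{1,2})$, and $|\vw_n|\le\sqrt{2k}$. Along a subsequence, $\cJ_n$ converges weakly in $L^2$ to some $\cJ$, and $\mathbf g_n$ converges weakly-$*$ to a measure $\mathbf g$. The limits satisfy \eqref{eq.w}, with $\vv$ in place of $\vu_n$, and the bounds \eqref{Jg}.

Recall that $A_n\to A$ almost everywhere. Hence the traceless part of $\cJ$ equals $\cS$ on $\{A<k\}$. There we also have $\na\vw=\na\vv$, and so
\[
\cJ:\na\vw=\nu\quad\text{a.e.\ on }\{A<k\}.
\]
On the complement, $\na\vw\,1_{\{A\ge k\}}$ is the weak limit of $\na\vw_n1_{\Sigma_n}1_{\{A\ge k\}}$. Thus \eqref{shell} and \eqref{Jg} give
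\[
\|(\cJ:\na\vw)1_{\{A\ge k\}}\|_{L^1}\le Ck^{(a-\alpha)/2}k^{-b/2}=Ck^{-\alpha}.
\]

\emph{Step 3: the limit $k\to\infty$.} Use Lemma~\ref{L.chain}(i) with $\beta(\mathbf y)=\frac12|\mathbf y|^2$ and $\varphi\in C_c^\infty(I)$. Here $M\|\mathbf g\|\le Ck^{-\alpha}$. The transport term vanishes, because $|\vw|^2\in L^2(I;W^{1,2})$ and $\Div\vv=0$. We obtain
\[
\Big|\int_{I\times\Omega}\Big(\frac{|\vw|^2}2\varphi'-1_{\{A<k\}}\nu\varphi\Big)\Big|\le Ck^{-\alpha}\sup|\varphi|.
\]
Letting $k\to\infty$ shows that $\ddt\frac12\|\vv\|_2^2=-\int\nu$ in the sense of distributions on $I$.

By \eqref{limA}, $\esssup_I\|\vv-\vw\|_2^2\le Ck^{-\alpha}$. Together with Lemma~\ref{L.chain}(ii) this gives
\[
\limsup_{\eps\to0}\esssup_I\|\vv-\vv_\eps\|_2^2\le Ck^{-\alpha}\qquad\text{for every }k.
\]
Since $\vv$ is weakly continuous, the essential supremum here is a supremum, and each $\vv_\eps$ is strongly continuous. As $\tau$ is arbitrary, $\vv\in C((0,T];L^2)$. Continuity at $t=0$ follows from weak continuity and $\|\vv(t)\|_2\le\|\vv^0\|_2$. This proves \eqref{ee}.

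\subsection{Strong convergence of the dissipation}
By \eqref{energy} and \eqref{ee},
\[
\limsup_{n\to\infty}\int_{\Omega_T}\nu_n=\frac12\|\vv^0\|_2^2-\frac12\liminf_{n\to\infty}\|\vv_n(T)\|_2^2\le\int_{\Omega_T}\nu.
\]
Hence the convergence in \eqref{weakD} is strong, and
\begin{equation}\label{strong}
\nu_n\to\nu\quad\text{in }L^1(\Omega_T).
\end{equation}
The approximate solutions satisfy the heat equation in \eqref{reg} and the identity
\[
\pa_t\frac{|\vv_n|^2}2+\Div\Big(\frac{|\vv_n|^2}2\vu_n+p_n\vv_n-\cS_n\vv_n\Big)=-\nu_n.
\]
By \eqref{flux} and \eqref{strong} we can pass to the limit in both. Thus \eqref{eq.e} and \eqref{eq.kin} hold weakly, and so does their sum \eqref{eq.E}.

\subsection{The entropy equality and continuity of the temperature}
For $k\ge1$ let $G_k(y):=\int_0^y\chi(y'/k)\,{\rm d}y'$. The chain rule gives
\begin{equation}\label{eq.G}
\pa_tG_k(\theta_n)=\Div\big(G_k'(\theta_n)\kappa_n\na\theta_n-G_k(\theta_n)\vu_n\big)+G_k'(\theta_n)(\nu_n-\rho_n-\Lambda_n)+g_{k,n},
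\end{equation}
where $g_{k,n}=-G_k''(\theta_n)\kappa_n|\na\theta_n|^2$. By \eqref{strong}, the sequence $\nu_n$ is equi-integrable. Since $|\{\theta_n>k\}|\le C/k$, estimate \eqref{tail} shows that
\begin{equation}\label{tail2}
\sup_n\Big(\|g_{k,n}\|_{L^1(\Omega_T)}+\sup_t\int(\theta_n-2k)_+\Big)\to0\qquad\text{as }k\to\infty.
\end{equation}
For fixed $k$, the flux in \eqref{eq.G} and $\na G_k(\theta_n)$ are bounded in $L^2(\Omega_T)$, by \eqref{bg}. Letting $n\to\infty$, we see that $G_k(\theta)$ satisfies the corresponding equation with $\rho=0$ and with a measure $g_k$ in place of $g_{k,n}$. By \eqref{tail2}, $\|g_k\|\to0$ as $k\to\infty$.

Apply Lemma~\ref{L.chain}(ii) to $G_k(\theta)$ on $(0,T)$, with $\beta(y)=\sqrt{1+y^2}-1$ and hence $M\le1$. In view of \eqref{tail2}, it follows that $\theta_\eps\to\theta$ in $L^\infty(0,T;L^1)$. By the weak form of \eqref{eq.e}, $\theta_\eps\in C([0,T];L^1)$ and $\theta_\eps(0)=(\theta^0)_\eps$. Therefore $\theta\in C([0,T];L^1)$ and $\theta(0)=\theta^0$.

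Next apply Lemma~\ref{L.chain}(i) to $G_k(\theta)$, with a function $\beta$ that has bounded derivative and equals $\ln$ on $[\theta_*,\infty)$. Put $r_k:=G_k'(\theta)/G_k(\theta)$. For $\varphi\in C_c^\infty(\Omega_T)$ we obtain
\begin{multline*}
\Big|\int_{\Omega_T}\Big(\ln G_k(\theta)\,(\pa_t\varphi+\vv\cdot\na\varphi)-r_k\kappa\na\theta\cdot\na\varphi\\
+\big(r_k^2\kappa|\na\theta|^2+r_k(\nu-\lambda\theta^{3/2})\big)\varphi\Big)\Big|\le C\|g_k\|\sup|\varphi|.
\end{multline*}
Since $G_k$ is concave, $0\le r_k\le1/\theta$. Moreover, $r_k\to1/\theta$ almost everywhere, and $\kappa|\na\theta|^2/\theta^2$ is integrable by \eqref{bg}. Dominated convergence gives \eqref{eq.s} in the sense of distributions. As $\ln\theta\in C([0,T];L^1)$, it holds weakly with the initial value $\ln\theta^0$. Theorem~\ref{T1} is proved.

Finally, $\cD(\vv_n)\to\cD(\vv)$ almost everywhere along a subsequence, because the convergence in \eqref{weakD} is strong. Theorem~\ref{T2} follows from \eqref{main}, \eqref{Dv}, Fatou's lemma and the continuity of $E$ in $L^1(\Omega)$. \qed

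\end{document}
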